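\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\mtb}{\overline{tb}}

\title[Stein structures and cables of the square knot]{Stein structures on 4-manifolds and cables of the square knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yasui proved that at least one of the following exists: a compact contractible 4-manifold which has Stein fillable boundary but is not Stein, or a Stein knot trace whose framing is at least the maximal Thurston--Bennequin number of the knot. We give a short proof of this theorem, including its assertion about infinite families. The examples are the $(n,-1)$-cables of the square knot, and the proof needs no Kirby diagram, no front diagram and no Floer or Khovanov homology.
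\end{abstract}

\maketitle

\section{Introduction}

Eliashberg characterized Stein 4-manifolds in terms of handle decompositions (\cite{E}, cf.\ \cite{G, GS}), but it remains hard to decide whether a given smooth 4-manifold carries a Stein structure. Yasui \cite{Y} compared two test cases. The first concerns contractible manifolds. Throughout, manifolds are smooth and oriented, and a closed 3-manifold is \emph{Stein fillable} if it is the oriented boundary of a compact Stein 4-manifold.

\begin{problem}\label{prob:contractible}
Let $W$ be a compact contractible 4-manifold such that $\partial W$ is Stein fillable. Must $W$ carry a Stein structure?
\end{problem}

The second concerns the \emph{trace} $X_f(K)$ of a knot $K\subset S^3$, that is, $D^4$ with a 2-handle attached along $K$ with framing $f$. Write $\mtb(K)$ for the maximal Thurston--Bennequin number of $K$. By \cite{E, G}, the trace is Stein whenever $f<\mtb(K)$.

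\begin{problem}\label{prob:tb}
If $X_f(K)$ carries a Stein structure, must $f<\mtb(K)$?
\end{problem}

The aim of this paper is a simple proof of the main theorem of \cite{Y}.

\begin{theorem}[Yasui {\cite[Theorem 1.4]{Y}}]\label{thm:main}
Problems~\ref{prob:contractible} and \ref{prob:tb} cannot both have affirmative answers. Moreover, an affirmative answer to either one implies that the other has infinitely many counterexamples.
\end{theorem}

As in \cite{Y}, the theorem comes from traces which split off a contractible summand. Let $Q$ be the square knot, the connected sum of the two trefoils, and let $Q_n$ be its $(n,-1)$-cable. Let $B_e$ denote the disk bundle over $S^2$ with Euler number $e$. The following examples have all the properties asserted in \cite[Theorem 1.5]{Y}.

\begin{theorem}\label{thm:example}
There are pairwise non-homeomorphic compact contractible 4-manifolds $W_n$ $(n\geq 2)$ with the following properties.
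\begin{itemize}
\item $X_{-n}(Q_n)$ is diffeomorphic to the boundary connected sum of $W_n$ and the Stein manifold $B_{-n}$, and $\partial W_n$ is Stein fillable.
\item The framing $-n$ exceeds $\mtb(Q_n)$ by at least $3n-1$.
\end{itemize}
\end{theorem}

The plan of taking $(n,-1)$-cables of ribbon knots, and of distinguishing the contractible summands by the Casson invariant, is Yasui's. He carries it out for a two-parameter family, using Kirby calculus for the splitting, Stein handlebody diagrams for the fillings, and rulings of fronts for $\mtb$. Our observation is that these diagrams all become unnecessary if the companion knot is \emph{fibered}. The splitting holds for every slice knot, and is seen by attaching two handles in the opposite order. The fillings come from the monodromy, by an argument of Loi and Piergallini \cite{LP}. The bound on $\mtb$ is an intersection count on one torus, following Etnyre and Honda \cite{EH2}.

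Both problems have since been answered negatively. Mark and Tosun \cite{MT} settled Problem~\ref{prob:contractible} using the classification of tight contact structures on the Brieskorn spheres $-\Sigma(2,3,6m+1)$, together with known contractible manifolds bounded by some of them. Cavallo \cite{C} obtained further examples using Heegaard Floer homology (see also \cite{ACM}). Mark, Piccirillo and Vafaee \cite{MPV} settled Problem~\ref{prob:tb} using annulus twists and an inductive, partly computer-assisted calculation of Khovanov homology. These works give other routes to Theorem~\ref{thm:main}. They are more involved than ours but also prove more, since our argument, like Yasui's, does not tell which problem fails. We use no result from them or from \cite{Y}.

\section{Construction of the contractible manifolds and framed knots}

We begin with notation. For a knot $K\subset S^3$, let $V$ be a closed tubular neighborhood of $K$, and let $\mu,\lambda$ be the meridian and the Seifert longitude on the torus $T=\partial V$. A simple closed curve on $T$ in the class $b\lambda+a\mu$ has \emph{slope} $a/b$. The framing which $T$ induces on this curve, called the \emph{$T$-framing}, is $ab$. For $n\geq 1$, the $(n,-1)$-cable $K_n$ of $K$ is the curve on $T$ in the class $n\lambda-\mu$. Its $T$-framing is $-n$. We write $S^3_r(K)$ for the result of $r$-surgery on $K$.

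\begin{lemma}\label{lem:split}
If $K$ is smoothly slice and $n\geq 1$, then $X_{-n}(K_n)\cong W\natural B_{-n}$ for a compact contractible 4-manifold $W$ with $\partial W\cong S^3_{-1/n}(K)$.
\end{lemma}

\begin{proof}
Take a slice disk $D\subset D^4$ for $K$ and a tubular neighborhood $h=D\times D^2$ with $\partial D\times D^2\subset\operatorname{int}V$. Let $E$ be the closure of $D^4- h$. Then
\[
\partial E=(S^3-\operatorname{int}V)\cup_T V',
\]
where $V'$ is the solid torus $D\times\partial D^2$ enlarged by a collar. The meridian of $V'$ is $\lambda$. We regard $h$ as a 2-handle with cocore $D$, attached to $E$ along the core $c$ of $V'$.

Let $h'$ be a 2-handle attached along $K_n\subset T$ with the $T$-framing, and put $W=E\cup h'$. The two handles have disjoint attaching regions in $\partial E$, so
\[
X_{-n}(K_n)=(E\cup h)\cup h'=W\cup h.
\]
The curve $K_n$ has intersection number $\pm1$ with $\lambda$, so it is a longitude of $V'$. Hence $K_n$ and $c$ cobound an annulus $A\subset V'$ transverse to $T$, and $A$ induces the $T$-framing on $K_n$. All the claims follow from this annulus.

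First, $h$ and $h'$ have isotopic attaching circles in $\partial E$. Thus $W$ is homotopy equivalent to $E\cup h=D^4$. Second, $\partial W$ is obtained from $\partial E$ by surgery on the core of $V'$ with the framing given by $A$. This replaces $V'$ by a solid torus with meridian $n\lambda-\mu$, so $\partial W\cong S^3_{-1/n}(K)$. Third, $c$ bounds an embedded disk in $\partial W$, namely the part of $A$ outside $h'$ capped with a parallel copy of the core of $h'$. Therefore $h$ is attached to $W$ along an unknot in a 3-ball, and $W\cup h\cong W\natural B_e$ for some $e$. Comparing intersection forms gives $e=-n$.
\end{proof}

The square knot $Q$ is a ribbon knot. We define $W_n$ to be the manifold which Lemma~\ref{lem:split} provides for $K=Q$.

To fill $\partial W_n$, we use open books. Let $F$ be a compact surface with connected boundary, and write $\tau_\gamma$ for the right-handed Dehn twist along a curve $\gamma\subset F$. Call a mapping class of $F$ \emph{positive} if it is a product of right-handed twists along nonseparating curves. A 3-manifold having an open book with positive monodromy is Stein fillable (\cite{LP, AO}).

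\begin{lemma}\label{lem:fillable}
$\partial W_n\cong S^3_{-1/n}(Q)$ is Stein fillable for $n\geq 2$.
\end{lemma}

\begin{proof}
As the sum of the two trefoils, $Q$ is fibered with a genus two fiber $F$ and monodromy $\varphi=\tau_{\alpha_1}\tau_{\alpha_2}\tau_{\beta_1}^{-1}\tau_{\beta_2}^{-1}$, where all four curves are nonseparating. Let $\delta\subset F$ be parallel to $\partial F$. Composing a monodromy with $\tau_\delta$ amounts to a surgery on $\delta$ with framing $-1$ relative to the page, and $-1$-surgery on $n$ parallel Seifert longitudes of $Q$ is $-1/n$-surgery on $Q$. Since $\tau_\delta$ is central, $S^3_{-1/n}(Q)$ thus has an open book with monodromy
\[
\varphi\,\tau_\delta^{\,n}
=\tau_{\alpha_1}\tau_{\alpha_2}\,(\tau_{\beta_1}^{-1}\tau_\delta)\,(\tau_{\beta_2}^{-1}\tau_\delta)\,\tau_\delta^{\,n-2}.
\]
Any nonseparating curve $\gamma_1\subset F$ extends to a chain $\gamma_1,\dots,\gamma_4$ whose regular neighborhood has boundary isotopic to $\delta$. The chain relation \cite[Proposition 4.12]{FM} reads
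\[
\tau_\delta=(\tau_{\gamma_1}\tau_{\gamma_2}\tau_{\gamma_3}\tau_{\gamma_4})^{10}.
\]
So $\tau_\delta$ and $\tau_{\gamma_1}^{-1}\tau_\delta$ are positive. Taking $\gamma_1=\beta_1$ and $\gamma_1=\beta_2$, we see that $\varphi\,\tau_\delta^{\,n}$ is positive.
\end{proof}

\begin{lemma}\label{lem:Casson}
The manifolds $W_n$ $(n\geq 2)$ are pairwise non-homeomorphic.
\end{lemma}

\begin{proof}
The Alexander polynomial of $Q$ is $\Delta(x)=(x-1+x^{-1})^2$. By the surgery formula (see \cite{S}), the Casson invariant of $\partial W_n$ is $-\frac{n}{2}\Delta''(1)=-2n$. Its absolute value determines $n$.
\end{proof}

\begin{remark}
That $S^3_{-1/n}(K)$ bounds a contractible manifold when $K$ is slice is due to Gordon \cite{Go}. Yasui \cite[Lemma 2.4]{Y} obtained the splitting of the trace for his family of ribbon knots. The proof of Lemma~\ref{lem:fillable} is the one by which Loi and Piergallini \cite{LP} showed that every fibered knot has a Stein fillable surgery.
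\end{remark}

\section{Convex tori}

Here we recall three standard facts about tori in the standard tight contact structure on $S^3$, due to Giroux, Kanda and Honda. They can be found in \cite[Section 3]{EH1} and \cite[Sections 3 and 4]{H}, where slopes are the reciprocals of ours.

\begin{theorem}\label{thm:convex}
Let $V\subset S^3$ be a solid torus with boundary $T$.
\begin{enumerate}
\item If $T$ is convex, its dividing set consists of a positive even number of parallel essential curves. Their slope is called the \emph{dividing slope}. After an isotopy, $T$ contains a Legendrian curve of this slope whose contact framing is its $T$-framing.
\item If $T$ is convex with dividing slope $s\in\mathbb{Q}$, then every rational number $s'\leq s$ is the dividing slope of a convex torus in $V$ parallel to $T$.
\item Let $L\subset T$ be a Legendrian knot whose contact framing is $-k\leq 0$ relative to the $T$-framing. Then $T$ can be made convex by an isotopy fixing $L$, and $L$ then meets the dividing set in exactly $2k$ points.
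\end{enumerate}
\end{theorem}

We need the following well-known consequence (cf.\ \cite{EH2}).

\begin{lemma}\label{lem:slope}
If a tubular neighborhood of a knot $K$ has convex boundary with dividing slope $s$, then $s$ is finite and $s<\mtb(K)+1$.
\end{lemma}

\begin{proof}
If the dividing curves were meridians, Theorem~\ref{thm:convex}(1) would give a Legendrian unknot with $tb=0$, contradicting Bennequin's inequality. So $s$ is finite, and (2) gives a parallel convex torus with integral dividing slope $\lfloor s\rfloor$. A curve of this slope is isotopic to $K$, so (1) gives a Legendrian representative of $K$ with $tb=\lfloor s\rfloor$. Hence $\lfloor s\rfloor\leq\mtb(K)$.
\end{proof}

\section{Bounding the maximal Thurston--Bennequin numbers}

We now bound $\mtb(Q_n)$ and deduce the two theorems. We start with the companion.

\begin{lemma}\label{lem:square}
$\mtb(Q)\leq -3$.
\end{lemma}

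\begin{proof}
Let $P_K(v,z)$ be the HOMFLY polynomial, with $v^{-1}P_+-vP_-=zP_0$ and value $1$ on the unknot. The Legendrian form of the Morton--Franks--Williams inequality (\cite{FT}) says that $\mtb(K)$ is strictly less than the lowest exponent of $v$ in $P_K$. Multiplying the polynomials of the two trefoils gives
\[
P_Q=(2v^2-v^4+v^2z^2)(2v^{-2}-v^{-4}+v^{-2}z^2),
\]
in which the lowest exponent of $v$ is $-2$.
\end{proof}

The next estimate is an instance of the bound for sufficiently positive cables of Etnyre and Honda \cite{EH2} (see also \cite{T}). We include its short proof.

\begin{proposition}\label{prop:cable}
If $t=\mtb(K)\leq -2$ and $n\geq 1$, then $\mtb(K_n)\leq nt-n+1$.
\end{proposition}

\begin{proof}
First let $L$ be a Legendrian representative of $K_n$ with $tb(L)=-n-k$ for some $k\geq 0$. It lies, in the class $n\lambda-\mu$, on the boundary $T$ of a solid torus whose core is isotopic to $K$. By Theorem~\ref{thm:convex}(3), we may assume that $T$ is convex and that $L$ meets the dividing set in $2k$ points. By Lemma~\ref{lem:slope}, each dividing curve has class $\pm(b\lambda+a\mu)$, where $b\geq 1$ and $a\leq b(t+1)-1$. Since $n(t+1)+1\leq 0$, we have
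\[
na+b\;\leq\; b\bigl(n(t+1)+1\bigr)-n\;\leq\; nt+1\;<\;0.
\]
There are at least two dividing curves, and each meets $L$ at least $|na+b|$ times. Thus $k\geq|na+b|\geq -nt-1$, that is, $tb(L)\leq nt-n+1$.

In particular $k\neq0$, so no representative of $K_n$ has $tb=-n$. By stabilization, none has $tb>-n$ either. The bound therefore applies to every representative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $n\geq 2$. The bundle $B_{-n}$ is Stein, because it is the $-n$-trace of the unknot, which has $\mtb=-1$. Lemmas~\ref{lem:split}, \ref{lem:fillable} and \ref{lem:Casson} give the assertions about $W_n$. Lemma~\ref{lem:square} and Proposition~\ref{prop:cable} give $\mtb(Q_n)\leq -4n+1$, so $-n-\mtb(Q_n)\geq 3n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\geq 2$. If $W_n$ carries no Stein structure, it is a counterexample to Problem~\ref{prob:contractible}. If it carries one, then so does $W_n\natural B_{-n}\cong X_{-n}(Q_n)$, since a boundary connected sum of compact Stein 4-manifolds is Stein (\cite{E}, cf.\ \cite{GS}). As $-n>\mtb(Q_n)$, the $-n$-framed knot $Q_n$ is then a counterexample to Problem~\ref{prob:tb}.

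Thus every $n\geq 2$ yields a counterexample to one of the two problems. If either problem has an affirmative answer, then every $n\geq2$ yields a counterexample to the other. These counterexamples are distinct, since the manifolds $W_n$ are pairwise non-homeomorphic and the framed knots have distinct framings.
\end{proof}

\end{document}
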